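\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\std}{\operatorname{std}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\rp}{\operatorname{rp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cmp}{\operatorname{cmp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\lz}{\mathtt 0}
\newcommand{\lo}{\mathtt 1}
\newcommand{\one}{\mathbf 1}
\newcommand{\act}{\triangleright}

\title{The Hopf algebras of visibility posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
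Law and Reading realized the Hopf algebra of twisted Baxter permutations intrinsically, on diagonal rectangulations. We give an intrinsic realization of every Hopf subalgebra of the Malvenuto-Reutenauer algebra MR that is defined by lattice congruences of the weak order or, more generally, by fans. These subalgebras correspond to the two-letter languages $W$ that are closed under deleting letters, and their bases are indexed by posets satisfying two conditions on pairs of elements. If $W$ is infinite, then the Hopf algebra has a multiplicity-free coproduct, is cofree, is self-dual, and is a retract of MR, all over the integers. If $W$ is finite and nonempty, then each of these four properties fails, the last three over every field. For diagonal rectangulations, the self-duality is given by a closed formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro}

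Reading~\cite{con_app} used lattice congruences of the weak order to construct an infinite collection of Hopf subalgebras of the Malvenuto-Reutenauer Hopf algebra MR of permutations~\cite{MR}. The sequences of congruences that he used are called $\mathcal H$-families. Among the resulting algebras are the noncommutative symmetric functions NSym, the Loday-Ronco algebra LR of planar binary trees~\cite{LR}, its mirror image LR$'$, and the algebra tBax of twisted Baxter permutations. In the general construction, products and coproducts are computed inside MR. The problem of describing them intrinsically, on combinatorial objects attached to the congruence classes, is stated for example in~\cite{twists}.

The main theorem of Law and Reading \cite[Theorem~6.8]{LawReading} solves this problem for tBax. They identify tBax with a Hopf algebra dRec on diagonal rectangulations. The product of dRec is defined by restriction, its coproduct is defined by cutting and completing, and all structure constants are $0$ or $1$. Other families have since been treated one at a time: sashes by Law~\cite{sashes}, $k$-twists by Pilaud~\cite{twists}, and generic rectangulations by Meehan~\cite{Meehan}. Diagonal and generic rectangulations correspond to the cases $k=1$ and $k=2$ of the $k$-clumped permutations of~\cite{generic}. We know of no earlier realization of this kind for $k\ge3$.

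In this paper we solve the problem for all $\mathcal H$-families. Such a family is encoded by a set $W$ of words in the letters $\lz$ and $\lo$ that is closed under deleting letters. We write $H_W$ for its Hopf algebra. The objects are the \emph{visibility posets} of $W$, which are defined by two conditions on pairs of elements. We multiply them by restriction and comultiply them by cutting and completing, and we prove that the result is isomorphic to $H_W$ (Theorem~\ref{isom}). The case $W=\lz^*\cup\lo^*$ is the theorem of Law and Reading, with each rectangulation replaced by its adjacency poset. We also show that nothing is gained by dropping the lattice hypothesis: every Hopf subalgebra of MR that is defined by fans coarsening the braid fan is some $H_W$ (Theorem~\ref{fans}).

We then determine exactly how far the special properties of dRec extend. For nonempty $W$, the following are equivalent (Theorem~\ref{dichotomy}): $W$ is infinite; $H_W$ contains LR or LR$'$; the coproduct is multiplicity-free; $H_W$ is cofree; $H_W$ is self-dual; and $H_W$ is a retract of MR. The positive statements hold over $\Z$, and the failure of the last three for finite $W$ holds over every field. Thus the algebras of generic rectangulations, of $k$-clumped permutations and of $k$-twists ($k\ge1$) are self-dual over $\Z$. The algebra of sashes and the $k$-recoil algebras of~\cite{NRT} ($k\ge2$) are not even cofree.

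Law and Reading observed that the standard pairing on MR is degenerate on tBax \cite[Remark~4.10]{LawReading}. Giraudo~\cite{Giraudo} showed that tBax is nevertheless self-dual. His proof appeals to Foissy's rigidity theorem for bidendriform bialgebras~\cite{bidend} and does not produce a formula. We twist the standard pairing by a symmetry of MR and prove that the result is unitriangular on $H_W$ (Theorem~\ref{pairing}). This gives a closed formula for an isomorphism from dRec to its dual (Corollary~\ref{dRec dual}). The formula applies to every infinite $W$ that is invariant under reversing words. For other infinite $W$, we compose the twisted pairing with a recursively defined antiautomorphism. Along the way we settle the question raised in \cite[Remark~4.8]{LawReading}: LR and LR$'$ do not generate tBax.

Our constructions draw on several earlier ones. Law~\cite{thesis} described the operations of a general $\mathcal H$-family by intervals of permutations, and Pilaud~\cite{arcalg} indexed the bases by noncrossing arc diagrams. The map from permutations to posets in Section~\ref{bij sec} is essentially the insertion map of \cite{arcalg,BNP}. Its image was characterized by Meehan~\cite{Baxterposets} for diagonal rectangulations, and by Barnard, Novelli and Pilaud~\cite{BNP} for congruences with simplicial fans. Our two axioms play the roles of the mandatory and forbidden arcs of~\cite{BNP}. Section~\ref{forest sec} adapts ideas of Ronco~\cite{Ronco} and Foissy~\cite{bidend}. Indeed, over a field, the bare existence of a self-duality for infinite $W$ could also be obtained from~\cite{bidend} by Giraudo's method. The formula, the retraction and the converse for finite $W$ require the arguments given here.

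\section{The Hopf algebra MR and its subalgebras $H_W$}\label{MR sec}

This section fixes notation and quotes what we need from \cite{LawReading,MR,con_app,arcs}. We work over $\Z$ unless a field is named. All Hopf algebras are graded and connected, all maps preserve degree, and duals are graded duals.

\subsection{Product, coproduct and symmetries}
Let $x$ be a sequence of distinct integers. We write $x|_I$ for the subsequence of entries lying in a set $I$, and $\std(x)$ for the permutation whose entries have the same relative order as those of $x$. A partial order on a finite set of integers is restricted and standardized in the same way.

The algebra $\MR=\bigoplus_{n\ge0}\Z[S_n]$ has the empty permutation $\one$ as its unit. For $x\in S_p$ and $y\in S_q$, the product $x\bullet y$ is the sum of the \emph{shifted shuffles} of $x$ and $y$. These are the $z\in S_{p+q}$ with $z|_{[1,p]}=x$ and $\std(z|_{[p+1,p+q]})=y$. The coproduct is
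\[\Delta(z)=\sum_{i=0}^n\std(z_1\cdots z_i)\otimes\std(z_{i+1}\cdots z_n).\]
Put $\langle x,y\rangle=1$ if $y=x^{-1}$, and $\langle x,y\rangle=0$ otherwise. This symmetric form satisfies $\langle f\bullet f',g\rangle=\langle f\otimes f',\Delta g\rangle$, so it identifies MR with its dual.

Let $\rv$ replace each entry $a$ of a permutation in $S_n$ by $n+1-a$, and let $\rp$ reverse the order of the entries. The map $\rv$ reverses products and preserves coproducts, and $\rp$ does the opposite \cite[Section~2.2]{LawReading}. The antipode $S$ is bijective and reverses both.

In the \emph{weak order}, $x\le y$ means that whenever $a<b$ and $b$ precedes $a$ in $x$, the same is true in $y$. In the \emph{left weak order}, $x\le_Ly$ means that $x^{-1}\le y^{-1}$. Equivalently, $i<j$ and $x_i>x_j$ imply $y_i>y_j$.

\subsection{Hereditary languages}
The \emph{intermediates} of a pair of integers $a<b$ are the integers $c$ with $a<c<b$. The pair is \emph{clear} in a permutation $x$ if no intermediate stands between $a$ and $b$ in $x$. A clear pair has a \emph{word} $w_{a+1}\cdots w_{b-1}$, where $w_c=\lz$ if $c$ precedes $a$ and $b$, and $w_c=\lo$ if $c$ follows them. Two adjacent entries always form a clear pair. We call the exchange of two adjacent entries a \emph{swap}, and the word of a swap is the word of the exchanged pair.

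A set $W$ of words in $\lz$ and $\lo$ is a \emph{hereditary language} if it is closed under deleting letters. A \emph{$W$-move} is a swap whose word is \textbf{not} in $W$. Let $\Theta_W$ be the equivalence relation on each $S_n$ generated by the $W$-moves, and let $H_W\subseteq\MR$ be the span of the sums over its classes. The families $\Theta_W$ are the families constructed in \cite[Section~9]{con_app}, written in a different notation. The next proposition is a special case of \cite[Theorem~4.1 and Corollary~4.5]{arcs}.

\begin{proposition}\label{cong}
If $W$ is hereditary, then $\Theta_W$ is a lattice congruence of the weak order. In particular, each class is an interval, and the map sending a permutation to the maximum of its class is order-preserving.
\end{proposition}

Here are some examples. We write $\varepsilon$ for the empty word, and $\lz^*$ for the set of all words in the single letter $\lz$. A \emph{run} is a maximal block of equal letters.
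\begin{center}
\begin{tabular}{l|l}
$W$&$H_W$\\\hline
all words&MR\\
$\lz^*$ and $\lo^*$, respectively&LR and LR$'$\\
$\lz^*\cup\lo^*$&$\mathrm{tBax}\cong\mathrm{dRec}$\\
words with at most two runs&generic rectangulations\\
words with at most $k$ runs&$k$-clumped permutations\\
words with fewer than $k$ letters $\lo$&$k$-twists\\
$\{\varepsilon\}$&NSym\\
$\{\varepsilon,\lz\}$&sashes\\
words of length at most $k-2$&$k$-recoil classes
\end{tabular}
\end{center}
The map $\rv$ reverses the word of a swap, and $\rp$ exchanges its letters $\lz$ and $\lo$. Thus these maps permute the spaces $H_W$.

\section{The Hopf algebra of visibility posets}\label{vis sec}

Fix a hereditary language $W$. The definitions in this section make no reference to permutations. The Hopf algebra axioms are verified in Section~\ref{isom sec}.

\subsection{Visibility posets}
Let $P$ be a partial order $\prec$ on $[n]$, and let $a<b$. An intermediate $c$ is \emph{low} if $c\prec a$ or $c\prec b$. It is \emph{high} if $a\prec c$ or $b\prec c$. The pair $\{a,b\}$ is \emph{tight} if every intermediate is either low or high, but not both. The \emph{word} of a tight pair has a letter $\lz$ for each low intermediate and a letter $\lo$ for each high one, listed in numerical order. We call $P$ a \emph{visibility poset} for $W$, or a \emph{$W$-poset}, if it satisfies two conditions.
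\begin{enumerate}
\item[(P1)] Every cover relation of $P$ is a tight pair whose word is in $W$.
\item[(P2)] Every tight pair whose word is in $W$ is comparable in $P$.
\end{enumerate}

For example, let $N$ be the poset with covers $2\prec1\prec3$ and $2\prec4\prec3$. Its covers have words $\varepsilon$, $\lz$ and $\lo$. Its only incomparable pair $\{1,4\}$ is tight, with word $\lz\lo$. Thus $N$ is a $W$-poset exactly when $W$ contains $\lz$ and $\lo$ but not $\lz\lo$.

\subsection{Product and coproduct}
Let $\Vis_W$ be the free abelian group on the $W$-posets, graded by size. For $W$-posets $P$ on $[p]$ and $Q$ on $[q]$, define $P\bullet Q$ to be the sum of all $W$-posets $R$ on $[p+q]$ such that
\[R|_{[1,p]}=P\quad\text{and}\quad\std(R|_{[p+1,p+q]})=Q.\]
Let $X$ be any partial order on a set of $k$ integers. A \emph{completion} of $X$ is a $W$-poset on $[k]$ that contains all relations of $\std(X)$. We write $\cmp(X)$ for the sum of the completions of $X$. The coproduct of a $W$-poset $R$ on $[n]$ is
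\[\Delta(R)=\sum_I\cmp(R|_I)\otimes\cmp(R|_{[n]\setminus I}),\]
where $I$ runs over the order ideals of $R$.

For example, let $W=\lz^*\cup\lo^*$, and write a chain as the list of its elements from the bottom up. The six order ideals of $N$ give
\[\Delta(N)=\one\otimes N+1\otimes(132+312)+21\otimes21+12\otimes12+(213+231)\otimes1+N\otimes\one.\]

\section{The isomorphism from $\Vis_W$ to $H_W$}\label{isom sec}

Write $c(P)\in\MR$ for the sum of the linear extensions of a poset $P$ on $[n]$. The goal of this section is the following theorem.

\begin{theorem}\label{isom}
For every hereditary language $W$, the operations of Section~\ref{vis sec} make $\Vis_W$ a graded Hopf algebra. The map $c$ is an isomorphism of Hopf algebras from $\Vis_W$ to $H_W$.
\end{theorem}

\subsection{Bijection}\label{bij sec}
Call a pair \emph{visible} in $x\in S_n$ if it is clear and its word is in $W$. We orient each visible pair from its earlier entry to its later entry. Let $P(x)$ be the transitive closure of these oriented pairs. It is a partial order having $x$ as a linear extension.

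\begin{proposition}\label{bij}
The map $x\mapsto P(x)$ sends $S_n$ onto the set of $W$-posets on $[n]$. The linear extensions of $P(x)$ form the $\Theta_W$-class of $x$. A swap stays within a class if and only if it is a $W$-move.
\end{proposition}

The proof rests on one lemma.

\begin{lemma}\label{chain}
Let $\{s,t\}$ be visible in $x$, with $s$ preceding $t$, and let $c$ be an intermediate. If $c$ follows $t$, then there is a chain of visible pairs from $s$ to $c$ that uses only integers weakly between $s$ and $c$. If $c$ precedes $s$, then there is a chain of visible pairs from $c$ to $t$ that uses only integers weakly between $c$ and $t$.
\end{lemma}
\begin{proof}
The two statements are symmetric, so suppose that $c$ follows $t$. We use induction on $|c-s|$. Consider $s$, together with those intermediates of $\{s,c\}$ that stand between $t$ and $c$ in $x$. Among these integers, let $d$ be numerically closest to $c$.

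An intermediate of $\{d,c\}$ either precedes $s$ or follows $t$. In the first case it precedes $d$ and $c$. In the second case it follows $c$, by the choice of $d$. Thus $\{d,c\}$ is clear, and its word is a block of consecutive letters of the word of $\{s,t\}$. Hence $\{d,c\}$ is visible. If $d\ne s$, apply the induction hypothesis to $d$.
\end{proof}

The chains in Lemma~\ref{chain} use only pairs whose difference is smaller than $|s-t|$. This has the following consequence.
\begin{enumerate}
\item[($*$)] Let $x$ be a linear extension of a poset $P$, and let $\{s,t\}$ be visible in $x$. Suppose that all visible pairs of smaller difference are comparable in $P$. Then $\{s,t\}$ is tight in $P$, and has the same word in $P$ as in $x$.
\end{enumerate}

We also use three standard facts about a finite poset. Any two linear extensions are connected by swaps of incomparable elements. Any incomparable pair, and any cover relation, is adjacent in some linear extension. Any linear extension of an induced subposet is the restriction of a linear extension of the whole poset.

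\begin{proof}[Proof of Proposition~\ref{bij}]
We first show that a $W$-move does not change $P(x)$. Suppose that the move exchanges $e$ and $f$, and let $\{a,b\}$ be visible in $x$. Then $\{e,f\}\ne\{a,b\}$. If one of $e,f$ were in $\{a,b\}$ and the other were an intermediate of $\{a,b\}$, then the word of $\{e,f\}$ would be a block of the word of $\{a,b\}$, and so would lie in $W$. Thus the move changes neither the relative order of $a$ and $b$ nor the order of an intermediate relative to them. Hence $\{a,b\}$ stays visible, with the same orientation. The inverse move is also a $W$-move, so $P(x)$ is unchanged.

It follows that every member of the class of $x$ is a linear extension of $P(x)$. Conversely, suppose that $P(y)=P(x)$. Two adjacent entries of $y$ that are incomparable in $P(x)$ are not visible in $y$, so exchanging them is a $W$-move. Thus all linear extensions of $P(x)$ lie in the class of $x$. A swap that is not a $W$-move reverses a relation of $P(x)$, and so leaves the class.

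Next we check that $P(x)$ is a $W$-poset. A cover of $P(x)$ is visible in $x$, so ($*$) gives (P1). Suppose that a tight pair is incomparable. Choose a linear extension $y$ in which it is adjacent. The word of the pair in $y$ equals its word in $P(x)$. Since $P(y)=P(x)$, the pair is not visible in $y$, so this word is not in $W$. This proves (P2).

Finally, let $P$ be any $W$-poset and let $x$ be any linear extension of $P$. By ($*$), (P2) and induction on the difference, every visible pair of $x$ is comparable in $P$. Thus $P(x)\subseteq P$, and each swap of $P$-incomparable entries of $x$ is a $W$-move. It follows that $P(x)$ is the same for all linear extensions $x$ of $P$. Given a cover of $P$, choose $x$ so that the cover is adjacent. By (P1) it is visible in $x$. Hence $P\subseteq P(x)$.
\end{proof}

\subsection{Isomorphism}
For the product, we need to know that visibility posets restrict well.

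\begin{lemma}\label{restrict}
If $x\in S_n$ and $I\subseteq[n]$ is an interval, then $\std(P(x)|_I)=P(\std(x|_I))$.
\end{lemma}
\begin{proof}
It is enough to delete the entry $n$ or the entry $1$, and the two cases are symmetric. The visible pairs of $x|_{[n-1]}$ are the visible pairs of $x$ that do not involve $n$. So we must show that two consecutive steps $a\prec n\prec b$ in a chain of visible pairs can be replaced by steps avoiding $n$. If $a<b$, then $b$ is an intermediate of $\{a,n\}$ that follows $n$. If $b<a$, then $a$ is an intermediate of $\{b,n\}$ that precedes $n$. In both cases, Lemma~\ref{chain} provides the required chain from $a$ to $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isom}]
By Proposition~\ref{bij}, the map $c$ is a linear isomorphism from $\Vis_W$ to $H_W$. It suffices to show that $c$ carries the two operations to those of MR.

The product $c(P)\bullet c(Q)$ is the sum of all $z$ such that $P(z|_{[1,p]})=P$ and $P(\std(z|_{[p+1,p+q]}))=Q$. By Lemma~\ref{restrict}, these are exactly the $z$ for which $P(z)$ is a term of $P\bullet Q$.

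A linear extension of $R$, cut into a prefix and a suffix, consists of an order ideal $I$, a linear extension $u$ of $R|_I$, and a linear extension $v$ of $R|_{[n]\setminus I}$. Therefore
\[\Delta(c(R))=\sum_Ic(\std(R|_I))\otimes c(\std(R|_{[n]\setminus I})).\]
A $W$-move on $\std(u)$ corresponds to a swap in the concatenation $uv$. The word of the latter swap is obtained from that of the former by inserting letters $\lo$. Since $W$ is hereditary, the swap in $uv$ is also a $W$-move, and so yields another linear extension of $R$. Hence the linear extensions of $\std(R|_I)$ form a union of $\Theta_W$-classes. The class of a $W$-poset belongs to this union exactly when that poset is a completion of $R|_I$. Thus $c(\std(R|_I))=c(\cmp(R|_I))$. The second tensor factor is treated in the same way, with letters $\lz$ inserted.
\end{proof}

\begin{remark}
For $W=\lz^*\cup\lo^*$, the classes are the fibers of the map $\rho$ from permutations to diagonal rectangulations \cite[Propositions~4.5 and~6.3]{LawReading}. So the $W$-posets are the adjacency posets of \cite[Remark~6.7]{LawReading}. The two restrictions in our product correspond to the top-left and bottom-right restrictions of a rectangulation. An order ideal is the set of rectangles below one of the paths that define the coproduct of dRec.
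\end{remark}

\section{Hopf subalgebras defined by fans}\label{fan sec}

The \emph{chamber} of $x\in S_n$ is the cone $\{t\in\mathbb R^n:t_{x_1}\le\cdots\le t_{x_n}\}$. Suppose that, for each $n$, we are given a complete fan whose maximal cones are unions of chambers. Write $x\sim y$ when the chambers of $x$ and $y$ lie in the same maximal cone. Every family of lattice congruences arises in this way \cite[Theorem~5.1]{con_app}, but most fans do not come from lattice congruences.

\begin{theorem}\label{fans}
The sums over the classes of $\sim$ span a Hopf subalgebra of $\MR$ if and only if $\sim$ equals $\Theta_W$ for some hereditary language $W$.
\end{theorem}

We use two known properties of such fans (see~\cite{MPSSW}).
\begin{enumerate}
\item[(F1)] Each class is the set of linear extensions of a poset.
\item[(F2)] Whether a swap of $a$ and $b$ stays within a class depends only on $\{a,b\}$ and on the \emph{set} of entries to their left.
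\end{enumerate}
Property (F1) holds because a convex union of chambers is cut out by inequalities $t_a\le t_b$. For (F2), consider two swaps at disjoint positions. The four chambers involved surround a face of codimension two like the quadrants of a plane. The fan groups these quadrants into a plane, two half-planes or four quadrants. In each case, opposite rays are either both present or both absent.

\begin{proof}[Proof of Theorem~\ref{fans}]
One direction is Theorem~\ref{isom}. For the other, suppose that the class sums span a Hopf subalgebra. A product of two class sums is a sum of distinct permutations, so its terms form a union of classes. Hence
\begin{equation}\label{down}
x\sim y\quad\Longrightarrow\quad\std(x|_I)\sim\std(y|_I)\quad\text{for every interval }I.
\end{equation}
For $u\in S_{n-1}$ and $i\in[n]$, let $i*u\in S_n$ be the permutation that begins with $i$ and whose remaining entries standardize to $u$. Define $u*i$ similarly, with $i$ at the end. For a class $C$, let $m_C(u)$ be the number of $i$ with $i*u\in C$. This is the coefficient of $1\otimes u$ in the coproduct of the sum over $C$. Therefore $m_C(u)$ depends only on the class of $u$.

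\smallskip\noindent\textbf{Case 1:} $12\not\sim21$.
Call $k$ a \emph{recoil} of $x$ if $k+1$ precedes $k$. By \eqref{down}, equivalent permutations have the same recoils.

We claim that if $i<j$, then $i*u$ and $j*u$ have different recoils. Suppose not. Since $j-1$ is a recoil of $j*u$, there is a least recoil $k\ge i$, and $k\le j-1$. Since $i$ is not a recoil of $i*u$, we have $k>i$. Now $k$ is a recoil of $i*u$, so $k-1$ is a recoil of $u$. As $k<j$, it follows that $k-1$ is a recoil of $j*u$. This contradicts the choice of $k$ and proves the claim.

Let $u\sim u'$, and let $C$ be the class of $i*u$. Then $m_C(u')=m_C(u)>0$, so $j*u'\in C$ for some $j$. The recoils of $j*u'$ are determined by $j$ and the recoils of $u'$, so they equal those of $j*u$. By the claim, $j=i$. Together with the symmetric argument, this shows that
\begin{equation}\label{up}
u\sim u'\quad\Longrightarrow\quad i*u\sim i*u'\ \text{ and }\ u*i\sim u'*i.
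\end{equation}

Let $W$ be the set of words $w$ such that a swap of $1$ and $n$ in $S_n$ with word $w$ changes the class, where $n=|w|+2$. This is well defined by (F2). By \eqref{down}, every swap whose word is in $W$ changes the class.

Now consider a swap of $a$ and $b$ in any permutation, and suppose that its word becomes a word $v\notin W$ after some letters (possibly none) are deleted. Remove all entries except $a$, $b$ and the intermediates that spell $v$. After standardizing, we have a swap that stays within a class. Put the removed entries back one at a time, at the far left or the far right according to their original side. By \eqref{up} the swap still stays within a class, and by (F2) so does the original swap.

This shows that $W$ is hereditary and that the swaps within classes are exactly the $W$-moves. By (F1), classes are connected by swaps. Hence $\sim$ equals $\Theta_W$.

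\smallskip\noindent\textbf{Case 2:} $12\sim21$.
We show by induction that each $S_n$ is a single class, so that $W=\varnothing$. Let $n\ge3$. Let $C$ be the class of $n\cdots21$, and let $P$ be its poset. By induction, $m_C$ is a positive constant. So $C$ contains $i*e$ for some $i$, where $e=12\cdots(n-1)$. Symmetrically, $C$ contains $e*j$ for some $j$.

These three members of $C$ force any relation $a\prec b$ of $P$ to satisfy $a>b$, $a=i$ and $b=j$. If $P$ has this one relation, then $|C|=n!/2$. But then $m_C(e)=1$, so $|C|=(n-1)!$, which is impossible for $n\ge3$. Thus $P$ is an antichain and $C=S_n$.
\end{proof}

\section{Multiplicities, cofreeness and self-duality}\label{dual sec}

A Hopf algebra is \emph{cofree} if its dual is a free algebra. A Hopf subalgebra is a \emph{retract} if some Hopf algebra map onto it restricts to the identity on it. The main result of this section is the following theorem.

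\begin{theorem}\label{dichotomy}
Let $W$ be a nonempty hereditary language and let $\K$ be any field. The following are equivalent.
\begin{enumerate}
\item[(i)] $W$ is infinite.
\item[(ii)] $H_W$ contains $\mathrm{LR}$ or $\mathrm{LR}'$.
\item[(iii)] Every coefficient in the coproduct of a $W$-poset is $0$ or $1$.
\item[(iv)] $H_W\otimes\K$ is cofree.
\item[(v)] $H_W\otimes\K$ is isomorphic to its dual.
\item[(vi)] $H_W\otimes\K$ is a retract of $\MR\otimes\K$.
\end{enumerate}
When these conditions hold, \textup{(iv)--(vi)} hold over $\Z$.
\end{theorem}

After some preparation, we treat infinite languages in Sections~\ref{pair sec} and~\ref{forest sec}, and finite languages in Section~\ref{finite sec}.

\subsection{A multiplicative basis}
For $u\in S_n$, let $E_u=\sum_{x\le u}x$. These elements form a well-known basis of MR, dual to a monomial basis as in~\cite{AgSo}. It is the basis of plane posets in~\cite{plane}.

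Let $D_u$ be the poset in which $a\prec b$ when $a<b$ and $a$ precedes $b$ in $u$. Then $E_u=c(D_u)$. For $u\in S_p$ and $v\in S_q$, put $u\backslash v=(v_1+p)\cdots(v_q+p)\,u_1\cdots u_p$. The poset $D_{u\backslash v}$ is the disjoint union of $D_u$ and a shift of $D_v$. Hence
\begin{equation}\label{E ops}
E_u\bullet E_v=E_{u\backslash v},\qquad
\Delta(E_u)=\sum_IE_{\std(u|_I)}\otimes E_{\std(u|_{[p]\setminus I})},
\end{equation}
where $I$ runs over the order ideals of $D_u$. Every permutation factors uniquely under $\backslash$ into \emph{indecomposable} permutations.

Call $u$ a \emph{top} if it is the maximum of its $\Theta_W$-class. Equivalently, the word of every ascent $u_i<u_{i+1}$ lies in $W$.

\begin{proposition}\label{free}
The elements $E_u$, for $u$ a top, form a $\Z$-basis of $H_W$. As an algebra, $H_W$ is freely generated by those $E_u$ for which $u$ is an indecomposable top.
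\end{proposition}
\begin{proof}
By Proposition~\ref{cong}, if $u$ is a top then $E_u$ is the sum of the classes whose tops are $\le u$. This gives the first assertion. The ascents of $u\backslash v$ are those of $u$ and those of $v$, with the same words. So $u\backslash v$ is a top exactly when $u$ and $v$ are, and \eqref{E ops} gives the second assertion.
\end{proof}

\begin{remark}\label{smallest}
The tops for LR avoid the pattern $132$, and the tops for LR$'$ avoid $213$ \cite[Section~3.2]{LawReading}. The subalgebra generated by LR and LR$'$ is a Hopf subalgebra. By \eqref{E ops}, it is spanned by the $E_u$ such that each indecomposable factor of $u$ avoids at least one of the two patterns. The permutation $1324$ is an indecomposable top for tBax that contains both patterns. Thus tBax is not the smallest Hopf subalgebra of MR containing LR and LR$'$.
\end{remark}

\subsection{A unitriangular pairing}\label{pair sec}
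An infinite hereditary language contains $\lz^*$ or $\lo^*$. The map $\rv\circ\rp$ exchanges these two cases, and $S\circ\rv\circ\rp$ is a Hopf automorphism of MR. So we assume, in this subsection and the next, that $\lz^*\subseteq W$.

Define a bilinear form $\beta$ on MR by setting, for permutations $x$ and $u$ of the same size,
\[\beta(x,E_u)=\begin{cases}1&\text{if }x\le_Lu,\\0&\text{otherwise.}\end{cases}\]
Different degrees are orthogonal.

\begin{theorem}\label{pairing}
For all $f,f',g,g'\in\MR$,
\begin{equation}\label{twisted}
\beta(f\bullet f',g)=\beta(f\otimes f',\Delta g),\qquad
\beta(f,g\bullet g')=\beta(\Delta f,g'\otimes g).
\end{equation}
If $\lz^*\subseteq W$, then $\beta$ restricts to a perfect pairing on $H_W$ over $\Z$. More precisely, in a suitable order, the matrix pairing the class sums with the elements $E_u$ for $u$ a top is unitriangular.
\end{theorem}

The order comes from binary search trees. Let $x$ be a nonempty sequence of distinct integers, with last entry $r$. Let $x^-$ and $x^+$ be the subsequences of entries less than $r$ and greater than $r$. Define $\kappa(x)$ recursively as the concatenation $r\,\kappa(x^-)\,\kappa(x^+)$, with $\kappa$ of the empty sequence being empty.

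\begin{lemma}\label{kappa}
Let $x,y\in S_n$.
\begin{enumerate}
\item If $\lz^*\subseteq W$, then $\kappa$ is constant on each $\Theta_W$-class.
\item If $x\le_Ly$ and $x\ne y$, then $\kappa(x)$ is lexicographically greater than $\kappa(y)$.
\item For fixed $p$, the permutation $x$ is determined by $\kappa(x)$, $\std(x_1\cdots x_p)$ and $\std(x_{p+1}\cdots x_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part is proved by induction on $n$, for sequences with a given set of entries.

(1) A $W$-move exchanges adjacent entries $a<b$ that are followed by some $c$ with $a<c<b$. We show that such a swap preserves $\kappa$. The last entry $r$ is neither $a$ nor $b$. If $a<r<b$, then $x^-$ and $x^+$ are unchanged. Otherwise $a$, $b$ and $c$ all lie in $x^-$ or all lie in $x^+$, and induction applies.

(2) Since $x\le_Ly$, the set $\{i:x_i>x_n\}$ is contained in $\{i:y_i>y_n\}$. Hence $x_n\ge y_n$, and we are done if $x_n>y_n$. If $x_n=y_n$, then the two sets of positions are equal. It follows that $x^-\le_Ly^-$ and $x^+\le_Ly^+$. At least one of these relations is strict, and induction applies.

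(3) We may assume that $p<n$. From $\kappa(x)$ we read off $r$, $\kappa(x^-)$ and $\kappa(x^+)$. The standardized suffix tells us which positions after $p$ hold entries less than $r$. We then know how many entries less than $r$ lie in the prefix, and the standardized prefix tells us their positions. Thus we know the positions occupied by $x^-$ and by $x^+$, together with the standardized prefix and suffix of each. Induction determines $x^-$ and $x^+$, and hence $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairing}]
Let $\theta$ be the linear map on MR with $\theta(E_u)=E_{u^{-1}}$. Since $(u\backslash v)^{-1}=v^{-1}\backslash u^{-1}$, the map $\theta$ reverses products. The map taking each entry of $u$ to its position is an isomorphism from $D_u$ to $D_{u^{-1}}$. If it takes $I$ to $J$, then $\std(u|_I)^{-1}=\std(u^{-1}|_J)$. By \eqref{E ops}, it follows that $\theta$ preserves coproducts. Now $\beta(f,g)=\langle f,\theta g\rangle$, and \eqref{twisted} follows.

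Let $C$ be a class and let $u$ be a top. The sum over $C$ pairs with $E_u$ to give the number of $x\in C$ with $x\le_Lu$. By parts (1) and (2) of Lemma~\ref{kappa}, this number is $1$ if $u\in C$. If $u\notin C$, it is $0$ unless the value of $\kappa$ on $C$ is strictly greater than $\kappa(u)$. So we order the classes by $\kappa$, breaking ties arbitrarily, and the matrix is unitriangular.
\end{proof}

For example, tBax has two classes in $S_4$ that are not singletons, namely $\{2143,2413\}$ and $\{3142,3412\}$. Their sums give equal rows in the matrix of $\langle\,\cdot\,,\cdot\,\rangle$ on tBax. Under $\beta$, they pair with $E_{2413}$ and $E_{3412}$ by the matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{cor}\label{retract}
Suppose that $\lz^*\subseteq W$. Over $\Z$, the Hopf algebra $H_W$ is cofree and is a retract of $\MR$. If $\sigma$ is a linear automorphism of $H_W$ that reverses products and preserves coproducts, then $g\mapsto\beta(\,\cdot\,,\sigma g)$ is an isomorphism of Hopf algebras from $H_W$ to $H_W^*$.
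\end{cor}
\begin{proof}
Define $\Phi:\MR\to H_W^*$ by $\Phi(g)=\beta(\,\cdot\,,g)|_{H_W}$. By Theorem~\ref{pairing}, the map $\Phi$ reverses products and preserves coproducts, and its restriction $\Phi_0$ to $H_W$ is bijective. So $H_W^*$ is free by Proposition~\ref{free}, the map $\Phi_0^{-1}\circ\Phi$ is a retraction, and $\Phi_0\circ\sigma$ is an isomorphism.
\end{proof}

If $W$ is invariant under reversing words, we may take $\sigma=\rv$. This covers all of the infinite languages in the table of Section~\ref{MR sec}. We spell out the result for dRec. As in~\cite{LawReading}, let $\tau(R)$ be the twisted Baxter permutation of a diagonal rectangulation $R$, which is the minimum of $\rho^{-1}(R)$. Order the diagonal rectangulations by the weak order on the permutations $\tau(R)$, and write $R^*$ for the dual basis elements.

\begin{cor}\label{dRec dual}
The linear map defined by
\[\sum_{R'\ge R}R'\ \longmapsto\sum_{x\,\le_L\,\rv(\tau(R))}\rho(x)^*\]
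is an isomorphism of Hopf algebras over $\Z$ from $\mathrm{dRec}$ to $\mathrm{dRec}^*$.
\end{cor}
\begin{proof}
In MR, the left side is $\sum_{x\ge\tau(R)}x$. Since $\rv$ reverses the weak order, it sends this element to $E_{\rv(\tau(R))}$. The right side is the functional $\beta(\,\cdot\,,E_{\rv(\tau(R))})$. Now apply Corollary~\ref{retract} with $\sigma=\rv$.
\end{proof}

\subsection{Forests}\label{forest sec}
We now construct $\sigma$ without any symmetry assumption on $W$. Write $H=H_W$, and let $H_+$ be its part of positive degree.

Let $\D$ be a set whose elements have positive degrees. A \emph{$\D$-forest} is a finite, possibly empty, sequence of $\D$-trees. A \emph{$\D$-tree} is a pair $(F,d)$, where $F$ is a $\D$-forest and $d\in\D$. We picture $d$ as the label of a root to which the trees of $F$ are attached. The degree of a forest is the sum of the degrees of its labels.

\begin{theorem}\label{forests}
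Suppose that $\lz^*\subseteq W$. There are a graded set $\D$ and linear maps $B_d:H\to H$, for $d\in\D$, such that
\begin{equation}\label{cocycle}
\Delta(B_df)=B_df\otimes\one+(\id\otimes B_d)(\Delta f),
\end{equation}
and such that the elements defined by
\[m_\varnothing=\one,\qquad m_{FF'}=m_F\bullet m_{F'},\qquad m_{(F,d)}=B_d(m_F)\]
form a homogeneous $\Z$-basis of $H$, indexed by the $\D$-forests.
\end{theorem}

For permutations $x$ and $y\ne\one$, let $x\act y$ be the sum of the shifted shuffles of $x$ and $y$ whose last entry comes from $y$. In particular, $\one\act y=y$. By Lemma~\ref{kappa}(1), the last entry is constant on each class, so $H\act H_+\subseteq H_+$. For $g\in H_+$, write $\delta(g)=\Delta(g)-g\otimes\one=\sum g_{(-1)}\otimes g_{(0)}$. This is a left coaction of $H$ on $H_+$. For $f\in H$ and $g,h\in H_+$, we have
\begin{align}
f\act(g\act h)&=(f\bullet g)\act h,\label{id1}\\
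f\act(g\bullet h)&=(f\act g)\bullet h-(f\act g)\act h+(f\bullet g)\act h,\label{id2}\\
\delta(f\act g)&=\sum(f_{(1)}\bullet g_{(-1)})\otimes(f_{(2)}\act g_{(0)}).\label{id3}
\end{align}
It is enough to check these on permutations. Both sides of \eqref{id1} list the triple shuffles that end in an entry of $h$. The first two terms on the right of \eqref{id2} list those that end in an entry of $g$. Equation \eqref{id3} is the usual compatibility of product and coproduct, restricted to cuts whose suffix ends in the last entry of $g$.

The next lemma is the standard projection for Hopf modules \cite[Theorem~4.1.1]{Sweedler}. In this setting it is a form of Ronco's idempotent~\cite{Ronco}.

\begin{lemma}\label{primitive}
For $g\in H_+$, the element $e(g)=\sum S(g_{(-1)})\act g_{(0)}$ is primitive, and $e(g)-g$ lies in the span of $H_+\act H_+$.
\end{lemma}
\begin{proof}
The second assertion holds because $\delta(g)-\one\otimes g\in H_+\otimes H_+$. By \eqref{id3},
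\[\delta(e(g))=\sum\bigl(S(g_{(-2)})\bullet g_{(-1)}\bigr)\otimes\bigl(S(g_{(-3)})\act g_{(0)}\bigr)=\one\otimes e(g).\qedhere\]
\end{proof}

For $x\in S_p$ and $d\in S_q$ with $q\ge1$, define the \emph{graft}
\[\gr(x,d)=(d_1+p)\cdots(d_{q-1}+p)\,x_1\cdots x_p\,(d_q+p).\]
Let $\D$ be the set of indecomposable tops that are not of the form $\gr(x,d)$ with $x\ne\one$.

\begin{lemma}\label{graft}
Grafting is a bijection from pairs $(x,d)$, with $x$ a top (possibly empty) and $d\in\D$, to indecomposable tops. Consequently, there are as many $\D$-forests of degree $n$ as there are tops in $S_n$.
\end{lemma}
\begin{proof}
For $u\in S_n$, let $p(u)$ be the largest $p<n$ such that the $p$ entries just before $u_n$ are $1,\ldots,p$ in some order. Then $p(\gr(x,d))=|x|+p(d)$. So $u$ is uniquely of the form $\gr(x,d)$ with $p(d)=0$.

A permutation is decomposable exactly when some proper nonempty suffix consists of its smallest entries. Such a suffix of $\gr(x,d)$ must contain all of $x$. Thus $\gr(x,d)$ is decomposable if and only if $d$ is.

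The last two entries of any permutation have a word in $\lz^*\subseteq W$, so they never prevent it from being a top. Every other ascent of $\gr(x,d)$ is an ascent of $x$ or of $d_1\cdots d_{q-1}$, with the same word as in $x$ or $d$, and conversely. Thus $\gr(x,d)$ is a top if and only if $x$ and $d$ are. This proves the first assertion. The second follows by induction, using unique factorization under $\backslash$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forests}]
For $d\in\D$, let $\pi_d=e(E_d)$ and $B_df=f\act\pi_d$. Since $\pi_d$ is primitive, \eqref{id3} gives \eqref{cocycle}. By Lemma~\ref{graft}, the number of elements $m_F$ of each degree equals the rank of $H$ in that degree. So it suffices to show that their span $A$ is all of $H$. Note that $A$ is a subalgebra and is stable under each $B_d$.

We claim that $H_+$ is spanned by the $\pi_d$ together with the elements $g\bullet h$ and $g\act h$ for $g,h\in H_+$. We show that $E_u$ lies in this span for each top $u\ne\one$, by induction on the number of inversions of $u$. If $u$ is decomposable, use \eqref{E ops}. If $u\in\D$, use Lemma~\ref{primitive}.

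Otherwise $u=\gr(x,d)$ for tops $x\in S_p$ and $d\in S_q$ with $p\ge1$. Each term of $E_x\act E_d$ is a shifted shuffle of some $x'\le x$ and $d'\le d$, and has at most $p(q-1)$ inversions between its two parts. Thus $u$ occurs once, and all other terms have fewer inversions than $u$. So $E_x\act E_d-E_u$ is an element of $H$ involving only permutations with fewer inversions than $u$. By triangularity, it is an integer combination of elements $E_v$, where the $v$ are tops with fewer inversions than $u$. The claim follows.

Now let $n\ge1$, and suppose that $A$ contains all elements of $H$ of degree less than $n$. We show that $f\act k\in A$ whenever $f\in H$ and $k\in H_+$ are homogeneous of total degree $n$. We use induction on the degree of $k$. By the claim, there are three cases. If $k=\pi_d$, then $f\act k=B_df\in A$. If $k=g\act h$, then \eqref{id1} and the induction hypothesis apply. If $k=g\bullet h$, then the first term on the right of \eqref{id2} is a product of elements of degree less than $n$, and the induction hypothesis applies to the other two. Taking $f=\one$ shows that $A$ contains every element of degree $n$.
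\end{proof}

\begin{cor}\label{self dual}
If $W$ is infinite, then $H_W$ is self-dual over $\Z$. If $W$ and $W'$ are both infinite, then $H_W\cong H_{W'}$ if and only if they have the same rank in every degree.
\end{cor}
\begin{proof}
We may assume that each language contains $\lz^*$. Let $\sigma$ send $m_F$ to $m_{F'}$, where $F'$ is the mirror image of the forest $F$. Then $\sigma$ is a bijection that reverses products and commutes with each $B_d$. By \eqref{cocycle} and induction on $F$, it preserves coproducts. So Corollary~\ref{retract} gives the first assertion.

By \eqref{cocycle}, the structure constants in the basis $m_F$ depend only on the graded set $\D$. Let $\mathsf d(t)$ be the generating function of $\D$ and let $\mathsf h(t)$ be the Hilbert series of $H_W$. Counting forests gives $\mathsf h=1+\mathsf d\,\mathsf h^2$. Thus $\mathsf h$ determines $\mathsf d$, and the second assertion follows.
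\end{proof}

\subsection{Finite languages}\label{finite sec}
In this subsection $W$ is finite and nonempty. Choose $m\ge2$ so that every word in $W$ has length at most $m-2$. A \emph{window} is a set of $m$ consecutive integers. For $n\ge m$, every visible pair lies in a window of $[n]$. So, by Lemma~\ref{restrict}, a $W$-poset is determined by its restrictions to the windows.

\begin{proposition}\label{unbounded}
The coefficients in the coproduct of $\Vis_W$ are unbounded.
\end{proposition}
\begin{proof}
Fix $k$, and put $p=2m+k$. For $0\le j\le k$, divide $[2p]$ into four consecutive intervals of lengths $m+j$, $m+k-j$, $m+k-j$ and $m+j$. Let $z^{(j)}$ list the first and third intervals in increasing order, followed by the second and fourth in increasing order.

The restriction of $z^{(j)}$ to a window inside $[1,p]$ or $[p+1,2p]$ is increasing. Any other window lies in the union of the two middle intervals, so the restriction to it does not depend on $j$. Hence the $k+1$ distinct permutations $z^{(j)}$ lie in one class. The first $p$ entries of each are increasing, and so are the last $p$. Thus $12\cdots p\otimes12\cdots p$ has coefficient at least $k+1$ in the coproduct of the class sum.
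\end{proof}

\begin{proposition}\label{not cofree}
The Hopf algebra $H_W\otimes\K$ is not cofree, for any field $\K$.
\end{proposition}

We need two lemmas. The second is a consequence of~\cite{MM}; see~\cite{SW} for a recent generalization.

\begin{lemma}\label{rational}
The Hilbert series of $H_W$ is a rational function.
\end{lemma}
\begin{proof}
Form a directed graph whose vertices are the $W$-posets on $[m]$, with an edge $Q\to Q'$ when $\std(Q|_{[2,m]})=Q'|_{[1,m-1]}$. For $n\ge m$, restricting to successive windows maps the $W$-posets on $[n]$ injectively to the walks with $n-m$ steps.

Every walk arises. Indeed, suppose that $x\in S_{n-1}$ realizes all of a walk except its last vertex $Q$, and shift $Q$ to the window $[n-m+1,n]$. Then $x|_{[n-m+1,n-1]}$ is a linear extension of the restriction of $Q$ to those values. So it is the restriction of a linear extension $y$ of $Q$. Insert $n$ into $x$ at a position consistent with $y$. By Lemma~\ref{restrict}, the result realizes the whole walk. Finally, walks in a finite directed graph have a rational generating function.
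\end{proof}

\begin{lemma}\label{sub free}
Let $A$ be a connected graded Hopf algebra over $\K$ that is free as an algebra. Then every graded Hopf subalgebra $U$ of $A$ is free as an algebra.
\end{lemma}
\begin{proof}
By \cite[Theorem~4.4]{MM}, $A$ is a free $U$-module. Since $A_+$ is a free $A$-module, the sequence $0\to A_+\to A\to\K\to0$ is a free resolution of $\K$ over $U$. Hence $\operatorname{Tor}^U_2(\K,\K)=0$. This says that a minimal homogeneous generating set of $U$ satisfies no relations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{not cofree}]
Let $g_n$ be the number of indecomposable tops in $S_n$, and let $\mathsf g(t)=\sum_{n\ge1}g_nt^n$. By Proposition~\ref{free}, the Hilbert series of $H_W$ is $1/(1-\mathsf g)$. So $\mathsf g$ is rational by Lemma~\ref{rational}. Since $\varepsilon\in W$, the permutation $12\cdots n$ is an indecomposable top, and $g_n\ge1$. Thus $\mathsf g$ has a radius of convergence $r\in(0,1]$. By Pringsheim's theorem, it has a pole at $r$.

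Suppose that $H_W\otimes\K$ is cofree. Its dual is free and has the same Hilbert series, so the dual has $g_n$ generators in degree $n$. Equivalently, the primitive elements of degree $n$ form a space of dimension $g_n$. Let $U$ be the subalgebra generated by the primitive elements, and let $\mathsf u(t)$ be its Hilbert series. (In characteristic zero, Foissy~\cite{cofree} also uses the primitive elements to constrain the Hilbert series of free and cofree Hopf algebras.)

Fix a totally ordered homogeneous basis of the primitive elements. These elements form a Lie algebra, so the weakly increasing products of basis elements span $U$. The strictly increasing products are linearly independent in every characteristic. Indeed, the iterated reduced coproduct with $k$ tensor factors annihilates products of fewer than $k$ primitive elements. It sends a product of $k$ distinct basis elements to the sum of their tensor products in all $k!$ orders, and these sums are independent. Hence, for $0<t<r$,
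\begin{equation}\label{growth}
\exp\bigl(\mathsf g(t)/2\bigr)\le\prod_{n\ge1}(1+t^n)^{g_n}\le\mathsf u(t)\le\prod_{n\ge1}(1-t^n)^{-g_n}<\infty.
\end{equation}

On the other hand, $U$ is a Hopf subalgebra, so it is free by Lemma~\ref{sub free}. Thus $\mathsf u=1/(1-\mathsf s)$, where $\mathsf s$ has nonnegative coefficients and linear term $t$. By \eqref{growth}, we have $\mathsf s(t)<1$ for $0<t<r$, and hence $\mathsf s(r)\le1$. Therefore
\[1-\mathsf s(t)\ge\mathsf s(r)-\mathsf s(t)\ge r-t.\]
Combining this with \eqref{growth} gives $\mathsf g(t)\le2\log\frac1{r-t}$ for $0<t<r$. This is impossible, because $\mathsf g$ has a pole at $r$.
\end{proof}

We can now assemble the proof of the main result of this section.

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
By Proposition~\ref{bij}, we have $H_{W'}\subseteq H_W$ if and only if $W'\subseteq W$. So (ii) says that $W$ contains $\lz^*$ or $\lo^*$, which is equivalent to (i).

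Assume (i). As explained in Section~\ref{pair sec}, we may suppose that $\lz^*\subseteq W$. Choose linear extensions $u$ of $P$ and $v$ of $Q$. By Theorem~\ref{isom}, the coefficient of $P\otimes Q$ in $\Delta(R)$ is the number of linear extensions of $R$ with standardized prefix $u$ and standardized suffix $v$. By parts (1) and (3) of Lemma~\ref{kappa}, this number is at most $1$. Thus (iii) holds. Corollaries~\ref{retract} and~\ref{self dual} give (iv), (v) and (vi) over $\Z$, and hence over $\K$.

Conversely, (iii) implies (i) by Proposition~\ref{unbounded}, and (iv) implies (i) by Proposition~\ref{not cofree}. Since $H_W\otimes\K$ is free, (v) implies (iv). Finally, if (vi) holds, then the transpose of the retraction embeds $(H_W\otimes\K)^*$ as a Hopf subalgebra of $(\MR\otimes\K)^*\cong\MR\otimes\K$. The latter is free, so Lemma~\ref{sub free} gives (iv).
\end{proof}

\begin{remark}
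The empty language must be excluded from Theorem~\ref{dichotomy}. The algebra $H_\varnothing$ is a polynomial ring on one primitive generator, which is self-dual in characteristic zero. Theorem~\ref{dichotomy} and Corollary~\ref{self dual} decide when $H_W\cong H_{W'}$ if both languages are nonempty and at least one is infinite. We do not know the isomorphism classification when both are finite.
\end{remark}

\end{document}
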